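# Deciding Quantitative Equational Logic with Fixed Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fixed-point logic of Mardare, Panangaden and Plotkin rests on an infinitary rule. We show that its entailment problem is nevertheless decidable in polynomial time. Over any Banach signature, with or without the barycentric axioms, we compute exactly the least $\varepsilon$ for which finitely many hypotheses entail $s=_\varepsilon t$. The algorithm also returns a finite-dimensional model attaining this bound and a finite proof of it, in a calculus where induction on indices replaces the continuity rule. We confirm that metric coinduction is stronger than the approximation rule when proofs are finite, and show that it is still incomplete. The values of stochastic games arise as least indices, and the time bound uses a recent search theorem of OpenAI.

## 1 Introduction

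Quantitative equational logic [MPP16] reasons with equations $s=_\varepsilon t$, which bound the distance between two terms. Mardare, Panangaden and Plotkin [MPP21] added recursion to it. Every operation carries a *Banach pattern* recording its sensitivity to each argument, and a term $t$ that is contractive in $x$ has a fixed point $\mu x.t$. The logic can then express error bounds and rates of convergence.

Its proofs are infinite, because the continuity rule has infinitely many premises. The paper [MPP21] ends by asking for a finitary version, and suggests that Kozen's metric coinduction [Koz07] may then be stronger than its own approximation rule. Behind this lies a more basic question: given some hypotheses, can one *find* the best bound that follows from them? In ordinary equational logic the corresponding problem is solved in polynomial time by congruence closure [Koz77, DST80]. We know of no earlier decision procedure for the quantitative logic.

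A small example shows what is new. Let $a$ and $b$ be unary operations with fixed points $u$ and $v$, and assume $a(v)=_0b(u)$. If both contract by $1/3$, then
$$d(u,v)\le d(a(u),a(v))+d(b(u),b(v))\le\tfrac23d(u,v),$$
so $u=v$. If they contract only by $1/2$, then $u$ and $v$ can be the endpoints of the unit interval. So even exact equalities depend on the numbers, and a best bound may be reached only in the limit. Moreover, the triangle inequality permits detours through arbitrary terms, with arbitrarily nested fixed points.

We settle the decision problem for all Banach signatures. We also allow the barycentric axioms, which govern the Kantorovich metric, and axioms saying that two operations are uniformly close. The signature is part of the input, and the contraction factors may be exponentially close to $1$. Our main result, Theorem 6.4, computes three things in polynomial time: the best bound, a model attaining it, and a finite proof of it. In particular it supplies a complete finitary calculus for these theories. Theorem 7.1 settles the comparison between metric coinduction and the approximation rule.

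The proof has three steps. We first show that detours never help: the best bounds form the greatest fixed point of a monotone operator indexed by pairs of subterms. We then show that two inductions on the indices reach this fixed point exactly. Finally we compute it. The operator can expand distances in the maximum norm, but after a perturbation and a logarithmic change of scale the search theorem of [Ope26] applies. An ingredient of this strength is unavoidable, since our problem contains that of solving stochastic games. Decidability, the models and the existence of short proofs do not depend on it.

## 2 Notation

Vectors are compared componentwise, and $\|\cdot\|$ is the maximum norm. Adding a number to a vector adds it to every component. In statements about algorithms, all input numbers are rationals written in binary and patterns are listed explicitly. A number is *short* if its binary length is bounded by a fixed polynomial in the length of the input.

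### 2.1 Banach patterns

A *Banach pattern* of arity $n$ is a finite nonempty set $\theta$ of tuples $\alpha\in[0,1]^n$ with $\sum_i\alpha_i\le1$. For $e\in\mathbb R_+^n$ put
$$\theta(e)=\max_{\alpha\in\theta}\sum_i\alpha_ie_i .$$
This function is monotone, subadditive and positively homogeneous, hence convex. A map $F:A^n\to A$ on a metric space *obeys* $\theta$ if
$$d(F(\bar a),F(\bar b))\le\theta\big(d(a_1,b_1),\dots,d(a_n,b_n)\big).$$

## 3 Quantitative Fixed-Point Judgements

### 3.1 Terms and their semantics

We recall the syntax and semantics of [MPP21]. A *Banach signature* gives each symbol an arity and a pattern, written $f:n:\theta$. Terms also have patterns, with components indexed by variables.

- A variable has the corresponding unit tuple as its pattern.
- The pattern of $f(t_1,\dots,t_n)$ consists of the tuples $\sum_i\alpha_i\beta^i$, with $\alpha\in\theta$ and $\beta^i$ in the pattern of $t_i$.
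- A term $t$ is *contractive in $x$* if $\alpha_x<1$ for every $\alpha$ in its pattern. Then $\mu x.t$ is a term. Its pattern is obtained from each $\alpha$ by deleting $\alpha_x$ and dividing by $1-\alpha_x$.

An *algebra* is a nonempty complete metric space of diameter at most $1$, with operations obeying their patterns. Every term then denotes a map obeying its pattern, and $\mu x.t$ denotes the unique fixed point of $t$ in $x$.

A *judgement* has the form $\Gamma\vdash s=_\varepsilon t$, where $\Gamma$ is a set of quantitative equations. It holds in an algebra if every assignment satisfying $\Gamma$ satisfies $s=_\varepsilon t$. Throughout this paper $\Gamma$ is finite.

### 3.2 Flat theories

**Definition 3.1.** A *plain flat theory* consists of a finite Banach signature and finitely many *tolerance axioms*
$$\vdash f(x_1,\dots,x_n)=_\delta g(x_1,\dots,x_n),$$
where the $x_i$ are distinct and $f,g$ have the same arity and pattern. A *barycentric flat theory* has, in addition, operations $+_p:2:\{\langle p,1-p\rangle\}$ for $p\in[0,1]$ and the equations
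$$x+_1y=_0x,\qquad x+_px=_0x,\qquad x+_py=_0y+_{1-p}x,$$
$$(x+_py)+_qz=_0x+_{pq}\big(y+_{(q-pq)/(1-pq)}z\big)\quad(pq<1).$$
A *model* is an algebra satisfying the axioms.

The set of tolerance axioms may be empty, so every finite Banach signature gives a flat theory. We write $\Delta(f,g)$ for the shortest-path distance between $f$ and $g$ in the graph of tolerance axioms. Thus $\Delta(f,f)=0$, and $\Delta(f,g)=\infty$ if there is no path.

Two terms built from variables by the $+_p$ are provably equal whenever they describe the same probability distribution [Sto49]. Sorting the variables by adjacent swaps and merging repeated ones gives such a proof in polynomial time. We use these equalities freely.

**Definition 3.2.** For a flat theory, $D_\Gamma(s,t)$ is the supremum of the distance between $s$ and $t$ over all models and all assignments satisfying $\Gamma$.

So $\Gamma\vdash s=_\varepsilon t$ is *valid*, that is, holds in all models, exactly when $\varepsilon\ge D_\Gamma(s,t)$.

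## 4 Finitary Quantitative Reasoning

The *base calculus* has the axioms of the theory, the usual rules (Assumpt), (Cut) and (Subst), and the following schemes:

$$\begin{array}{ll}
\textbf{(Refl)}&\vdash t=_0t\\
\textbf{(Symm)}&s=_\varepsilon t\vdash t=_\varepsilon s\\
\textbf{(Triang)}&\{s=_\varepsilon u,\ u=_{\varepsilon'}t\}\vdash s=_{\varepsilon+\varepsilon'}t\\
\textbf{(Max)}&s=_\varepsilon t\vdash s=_\delta t\quad\text{if }\varepsilon\le\delta\\
\textbf{(1-bound)}&\vdash s=_1t\\
\textbf{(Banach)}&\{s_i=_{\varepsilon_i}t_i\}_i\vdash u[\bar s/\bar x]=_\delta u[\bar t/\bar x]\quad\text{if $u$ has pattern $\theta$ and }\theta(\bar\varepsilon)\le\delta\\
\textbf{(Fix)}&\vdash\mu x.t=_0t[\mu x.t/x]
\end{array}$$

It is sound. The continuity rule (Cont) is absent. In [MPP21] that rule is used to derive (Fix), so we take (Fix) as an axiom. We now add one scheme for the barycentric operations and one rule.

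### 4.1 Cancellation

In a barycentric theory we add, for $0<p\le1$,
$$\textbf{(Canc)}\qquad x+_pz=_{p\varepsilon}y+_pz\ \vdash\ x=_\varepsilon y .$$
Its validity is known [CF13, FP19]. We give an argument in a form that Section 7 will reuse.

**Lemma 4.1.** *Let $n\ge2$ be an integer with $1/n\le p$, and let $Q(z)$ be the equation $x+_{1/n}z=_{\varepsilon/n}y+_{1/n}z$. The base calculus derives:*

1. *$Q(z)$ from the hypothesis of (Canc);*
2. *$Q(z+_{1/2}w)$ from $Q(z)$;*
3. *$x=_\varepsilon y$ from $Q(w_0),\dots,Q(w_{n-1})$, where $w_k=y+_{k/(n-1)}x$.*

*Consequently (Canc) is valid.*

**Proof.** (1) We have $x+_{1/n}z=_0(x+_pz)+_{1/(np)}z$, and likewise for $y$. Apply (Banach).

(2) Put $r=1/n$. Then
$$\begin{aligned}
x+_r(z+_{1/2}w)&=_0(x+_rz)+_{1/2}(x+_rw)\\
&=_{r\varepsilon/2}(y+_rz)+_{1/2}(x+_rw)\\
&=_0(x+_rz)+_{1/2}(y+_rw)\\
&=_{r\varepsilon/2}(y+_rz)+_{1/2}(y+_rw)\ =_0\ y+_r(z+_{1/2}w).
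\end{aligned}$$

(3) By the barycentric equations, $Q(w_k)$ says $y+_{k/n}x=_{\varepsilon/n}y+_{(k+1)/n}x$. Chain these $n$ equations.

In a model, the points satisfying $Q$ form a closed set. If it is nonempty, iterating (2) shows that it contains every $w$. Together with (1) and (3), this proves validity. ∎

### 4.2 Induction on indices

**Definition 4.2.** A *uniform derivation* is a finite derivation in the base calculus, with (Canc) in the barycentric case, whose indices are affine functions of a formal parameter $\lambda$. All conditions on indices, including nonnegativity, must hold at $\lambda=0$ and at $\lambda=1$.

These conditions are linear equations and inequalities; for example, $\theta(\bar\varepsilon)\le\delta$ is one inequality for each $\alpha\in\theta$. Substituting any $\lambda\in[0,1]$ therefore gives an ordinary derivation.

**Definition 4.3 (Finitary calculus).** The calculus $\mathcal F$ is the base calculus, with (Canc) in the barycentric case, together with the following rule.

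> **(Ind)** Let $I$ be finite, let $\varepsilon_i,c_i\ge0$ for $i\in I$, and let $0\le q<1$. Suppose that for every $i\in I$ we have a derivation of $\Gamma\vdash s_i=_{\varepsilon_i+c_i}t_i$ and a uniform derivation of
> $$\Gamma\cup\{s_j=_{\varepsilon_j+\lambda c_j}t_j\mid j\in I\}\ \vdash\ s_i=_{\varepsilon_i+q\lambda c_i}t_i .$$
> Then infer $\Gamma\vdash s_i=_{\varepsilon_i}t_i$ for every $i\in I$.

Every derivation in $\mathcal F$ is a finite object.

**Proposition 4.4.** *$\mathcal F$ is sound.*

**Proof.** Only (Ind) remains to be checked. Take an assignment satisfying $\Gamma$. The equations $s_i=_{\varepsilon_i+\lambda c_i}t_i$ hold for $\lambda=1$. If they hold for some $\lambda\in[0,1]$, they hold for $q\lambda$. So they hold for every $\lambda=q^k$, and hence for $\lambda=0$. ∎

## 5 The Distance Operator of a Judgement

Fix a flat theory, a finite set $\Gamma$, and terms $s,t$. Rename bound variables so that each is bound only once and differs from all free variables. Let $V$ consist of the bound variables and all subterms of $s$, $t$ and the terms in $\Gamma$. Put $P=V\times V$.

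A member $u$ of $V$ may have free occurrences of variables that are bound further out. Define $\hat u$ by replacing each such variable $x$, with binder $\mu x.w$, by $\widehat{\mu x.w}$. This recursion is well founded, because it moves outwards through the binders. It has the following properties:

- $\hat u=u$ for $s$, $t$ and the terms in $\Gamma$;
- $u\mapsto\hat u$ commutes with the operation symbols;
- if $x$ has binder $\mu x.w$, then $\hat x=\widehat{\mu x.w}$, and $\widehat{\mu x.w}=_0\hat w$ is an instance of (Fix).

When measuring a derivation, we name the terms $\hat u$ rather than write them out, and we share repeated subderivations.

### 5.1 Flows and potentials

An *edge* is a pair $(\nu,\nu')$ of probability distributions on $V$, with a *cost* $\kappa(e)\ge0$ that depends on a vector $e\in\mathbb R_+^P$. Members of $V$ are identified with point masses. We take the following edges, together with their reversals at the same cost.

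- **(E1)** $(u,v)$ with cost $1$, for all $u,v\in V$.
- **(E2)** $(u,v)$ with cost $\varepsilon$, for each hypothesis $u=_\varepsilon v$ in $\Gamma$.
- **(E3)** $(x,\mu x.w)$ and $(\mu x.w,w)$ with cost $0$, for each $\mu x.w\in V$.
- **(E4)** $(u,v)$ with cost $\Delta(f,g)+\theta(e_{u_1v_1},\dots,e_{u_nv_n})$, whenever $u=f(\bar u)$, $v=g(\bar v)$ and $\Delta(f,g)<\infty$. Here $f,g$ are non-barycentric symbols and $\theta$ is their common pattern.
- **(E5)** $(u,\ pu'+(1-p)u'')$ with cost $0$, for each $u=u'+_pu''$ in $V$.

List the edges as $(\nu_k,\nu_k',\kappa_k)$. A *flow* from $u$ to $v$ is a family of numbers $\varphi_k\ge0$ such that
$$u-v=\sum_k\varphi_k(\nu_k-\nu'_k)\quad\text{in }\mathbb R^V .$$
Its cost is $\operatorname{cost}_\varphi(e)=\sum_k\varphi_k\kappa_k(e)$. The flows from $u$ to $v$ form a nonempty polyhedron that does not depend on $e$. We call its vertices *basic flows*. There are finitely many, and their entries are short. In a plain theory they are paths.

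A *potential for $e$* is a map $h:V\to\mathbb R$, extended affinely to distributions, with $h(\nu_k)-h(\nu'_k)\le\kappa_k(e)$ for all $k$.

**Definition 5.1.** The *distance operator* $G:\mathbb R_+^P\to[0,1]^P$ is
$$G(e)_{uv}=\min_{\varphi\text{ basic from $u$ to $v$}}\operatorname{cost}_\varphi(e)=\max_{h\text{ a potential for }e}\big(h(u)-h(v)\big).$$

The two expressions agree by linear programming duality. In particular, $G$ can be evaluated in polynomial time at rational vectors. Each $\operatorname{cost}_\varphi$, and hence $G$, is monotone and satisfies
$$G(\rho e)\le\rho G(e)\ \ (\rho\ge1),\qquad G(\rho e)\ge\rho G(e)\ \ (0\le\rho\le1).\tag{1}$$
Let $d^*$ be the greatest fixed point of $G$. By the Knaster–Tarski theorem it is also the greatest $e\ge0$ with $e\le G(e)$.

The next lemma turns flows into proofs.

**Lemma 5.2.** *Let $\varphi$ be a basic flow from $u$ to $v$. Let $e^0,e^1\in\mathbb R_+^P$, and let $\delta_0\ge\operatorname{cost}_\varphi(e^0)$ and $\delta_1\ge\operatorname{cost}_\varphi(e^1)$. Write $e^\lambda$ and $\delta_\lambda$ for the affine interpolations. One can construct in polynomial time a uniform derivation of*
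$$\Gamma\cup\{\hat u'=_{e^\lambda_{u'v'}}\hat v'\mid(u',v')\in P\}\ \vdash\ \hat u=_{\delta_\lambda}\hat v .$$

**Proof.** For a distribution $\nu$ on $V$, let $\hat\nu$ be a corresponding barycentric combination of the terms $\hat w$. Put $\bar\kappa_k=(1-\lambda)\kappa_k(e^0)+\lambda\kappa_k(e^1)$.

Each equation $\hat\nu_k=_{\bar\kappa_k}\hat\nu'_k$ has a uniform derivation. Use (1-bound) for (E1), (Assumpt) for (E2), (Refl) or (Fix) for (E3), and the barycentric equations for (E5). For (E4), use (Banach) for $f$, followed by a chain of tolerance axioms from $f$ to $g$. Reversed edges need (Symm).

Let $\kappa=\sum_k\varphi_k\bar\kappa_k$. Since $\kappa\le\delta_\lambda$ at both endpoints, it suffices to derive $\hat u=_\kappa\hat v$. In a plain theory $\varphi$ is a path, and (Triang) does this.

In a barycentric theory let $S=\sum_k\varphi_k$. If $S=0$ then $u=v$. Otherwise put
$$p=\frac1{1+S},\qquad X=\sum_k\frac{\varphi_k}S\nu_k,\qquad Y=\sum_k\frac{\varphi_k}S\nu'_k .$$
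Repeated use of (Banach) gives $\hat X=_{\kappa/S}\hat Y$. The flow equation says that $pu+(1-p)Y=pv+(1-p)X$ as distributions. Since $(1-p)/S=p$, we obtain
$$\hat u+_p\hat Y\ =_0\ \hat v+_p\hat X\ =_{p\kappa}\ \hat v+_p\hat Y .$$
Now apply (Canc). ∎

### 5.2 A finite-dimensional model

Potentials give the opposite bound. The construction combines the Fréchet embedding with McShane's extension formula [McS34].

**Theorem 5.3.** *The cube $A=[0,1]^P$, with the maximum metric, carries a model of the theory with an assignment that satisfies $\Gamma$ and places $u$ and $v$ at distance exactly $d^*_{uv}$, for all $u,v\in V$.*

**Proof.** For each $\pi=(u,v)\in P$ choose a potential $h_\pi$ for $d^*$ with $h_\pi(u)-h_\pi(v)=d^*_{uv}$. By (E1) we can add a constant so that its values lie in $[0,1]$. Define $\iota:V\to A$ by $\iota(u)=(h_\pi(u))_\pi$.

Every potential $h$ for $d^*$ satisfies $|h(u)-h(v)|\le G(d^*)_{uv}=d^*_{uv}$, because $-h$ is also a potential. Equality is attained in the coordinate $(u,v)$. Hence
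$$\|\iota(u)-\iota(v)\|=d^*_{uv}.\tag{2}$$

Interpret $+_p$ as the usual convex combination. For any other symbol $f:n:\theta$, define
$$f^A(\bar a)_\pi=\min\Big\{1,\ \min_{u=g(\bar u)}\big[h_\pi(u)+\Delta(f,g)+\theta\big(\|a_1-\iota(u_1)\|,\dots,\|a_n-\iota(u_n)\|\big)\big]\Big\}.$$
The inner minimum ranges over the $u=g(\bar u)$ in $V$ with $\Delta(f,g)<\infty$, and is $\infty$ if there are none.

Since $\theta$ is monotone and subadditive, $f^A$ obeys $\theta$. The triangle inequality for $\Delta$ gives $\|f^A(\bar a)-g^A(\bar a)\|\le\Delta(f,g)$. So $A$ is a model.

Let $v=f(\bar v)\in V$, and evaluate the formula at $a_i=\iota(v_i)$. The entry $u=v$ equals $h_\pi(v)$. Every other entry is at least $h_\pi(v)$, by (2) and (E4). Thus
$$f^A(\iota(v_1),\dots,\iota(v_n))=\iota(v).$$
The same holds for $+_p$ by (E5).

Let $\sigma$ assign $\iota(x)$ to every variable $x\in V$, free or bound. We show by induction that each $u\in V$ has value $\iota(u)$ under $\sigma$. Variables and applications have just been dealt with. For $u=\mu x.w$, the induction hypothesis and (E3) show that $w$ has value $\iota(w)=\iota(u)=\sigma(x)$. So $\sigma(x)$ is a fixed point of $w$ in $x$. By uniqueness it is the value of $\mu x.w$.

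Finally, $\sigma$ satisfies $\Gamma$ by (E2). ∎

## 6 Decidability and Completeness

It remains to compute $d^*$ and to prove its bounds in $\mathcal F$. Iterating $G$ will not do, since the iterates may converge exponentially slowly and need never reach $d^*$. We use instead a nearby vector that $G$ moves strictly downwards.

### 6.1 Perturbing the operator

**Lemma 6.1.** *One can compute a short integer $K\ge1$ such that:*

1. *every $d^*_{uv}$ is a fraction with denominator at most $K$;*
2. *$\|G(e)-G(e')\|\le K\|e-e'\|$;*
3. *for a basic flow $\varphi$ from $u$ to $v$, either $\operatorname{cost}_\varphi(d^*)=d^*_{uv}$ or $\operatorname{cost}_\varphi(d^*)\ge d^*_{uv}+1/K$;*
4. *if $\eta\ge0$ and $0\le e\le G(e)+\eta$, then $e\le d^*+K\eta$.*

**Proof.** Item (2) holds because edge costs are $1$-Lipschitz and basic flows have short entries.

Given $e$ as in (4), choose for each (E4) edge a tuple $\alpha\in\theta$ attaining the maximum at $e$. Replacing $\theta$ by this linear form gives an operator $G'\le G$ with $G'(e)=G(e)$. The conditions
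$$0\le z\le G'(z)+\eta$$
form a finite system of linear inequalities in $z$, with one upper bound for each basic flow. Call its solution set $Z_\eta$. Its matrix has short entries and does not depend on $\eta$. We have $e\in Z_\eta$ and $0\in Z_0$, and every member of $Z_0$ is at most $d^*$.

The sensitivity theorem for linear inequalities [Sch86, Theorem 10.5] gives a point of $Z_0$ within $|P|\beta\eta$ of $e$. Here $\beta$ bounds the entries of the inverses of the nonsingular square submatrices. By Cramer's rule $\beta$ can be taken short, whatever the number of rows. This proves (4).

Taking $e=d^*$ shows that $d^*$ is the greatest element of the corresponding polytope $Z_0$. It is therefore a vertex and has short entries, which proves (1). Finally, $\operatorname{cost}_\varphi(d^*)-d^*_{uv}$ is then a short nonnegative rational, which proves (3). All these estimates are explicit polynomial bounds on binary length, so $K$ can be computed. ∎

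We use the following theorem of OpenAI [Ope26, Theorem 2]. Our formulation is the case of [ACIT26, Theorem 2.5] in which both sparsity parameters are $O(\log R)$. See [Fea26] for an exposition of the method.

**Theorem 6.2 (Search).** *Let $L:\mathbb Z^N\to\{-1,1\}^N$. Call a pair $(\omega,b)\in\{-1,1\}\times\mathbb Z^N$ consistent with $L$ if, for all $m\in\mathbb Z^N$ and all $i$,*
$$\omega(b_i-m_i)=\max_j\,\omega(b_j-m_j)\ge0\quad\Longrightarrow\quad L_i(m)=\omega .$$
*There is a deterministic algorithm that, given $N$, $R$ and oracle access to $L$, returns $m\in\mathbb Z^N$ such that $\omega(b_i-m_i)\le0$ for all $i$ and every consistent $(\omega,b)$ with $\|b\|\le R$. Its running time, and the lengths of its queries, are polynomial in $N$ and $\log R$.*

From now on put $\eta=1/(8K^3)$.

**Lemma 6.3.** *One can compute in polynomial time a rational vector $y$ with*
$$d^*+\frac\eta2\le y\le d^*+\frac1{4K^2},\qquad G(y)\le y-\frac\eta2 .$$

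**Proof.** Let $z$ be the greatest fixed point of $e\mapsto G(e)+\eta$ on $[0,2]^P$. Then $z\ge d^*$, so $z=G(z)+\eta\ge d^*+\eta$. Also $z\le d^*+K\eta$ by Lemma 6.1(4).

Put $\tau=\eta/(4K)$. Any $y$ with $\|y-z\|\le\tau$ satisfies the first pair of inequalities. By Lemma 6.1(2) it also satisfies
$$G(y)\le z-\eta+K\tau\le y-\eta+(K+1)\tau\le y-\eta/2 .$$
So it suffices to approximate $z$ to within $\tau$.

Put $\gamma=\tau/16$, $\zeta=\gamma\eta/16$ and $M=\lceil\ln(2/\eta)\rceil$. Since $\eta\le z_i\le2$, we have $|\ln z_i|<M$. For $m\in\mathbb Z^P$ let $\xi_i$ be the exponential of $\zeta m_i$ clipped to $[-M,M]$. Define $L_i(m)$ as follows.

- If $\zeta m_i<-M$, let $L_i(m)=1$.
- If $\zeta m_i>M$, let $L_i(m)=-1$.
- Otherwise compute $r_i=G(\xi)_i+\eta-\xi_i$ with error less than $\gamma\eta/4$, and return its sign, counting $0$ as positive.

By Lemma 6.1(2), $L$ is computable in polynomial time. We claim that $(-1,b^+)$ and $(1,b^-)$ are consistent with $L$, where
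$$b^+_i=\Big\lceil\frac{\ln z_i+\gamma}\zeta\Big\rceil,\qquad b^-_i=\Big\lfloor\frac{\ln z_i-\gamma}\zeta\Big\rfloor .$$

Suppose that $m_i-b_i^+=\max_j(m_j-b_j^+)=k\ge0$, and put $\rho=\exp(\gamma+\zeta k)$. Then $\zeta m_i>-M$. If $\zeta m_i>M$, we have $L_i(m)=-1$ as required. Otherwise $\xi_i\ge\rho z_i$. Moreover $\xi\le\rho\exp(\zeta)z$, an inequality that clipping preserves because $|\ln z_j|<M$. Now (1) and $G(z)=z-\eta$ give
$$r_i\le\rho\exp(\zeta)(z_i-\eta)+\eta-\rho z_i\le\rho\big(4\zeta-(1-1/\rho)\eta\big)\le-\gamma\eta/4 .$$
Here we used $z_i\le2$, $\exp(\zeta)-1\le2\zeta$ and $1-1/\rho\ge\gamma/2$. So $L_i(m)=-1$.

Suppose next that $b^-_i-m_i=\max_j(b^-_j-m_j)=k\ge0$, and put $\rho=\exp(-\gamma-\zeta k)$. Then $\zeta m_i<M$, and we may assume $\zeta m_i\ge-M$. Now $\xi_i\le\rho z_i$ and $\xi\ge\rho\exp(-\zeta)z$. Hence
$$r_i\ge\rho\exp(-\zeta)(z_i-\eta)+\eta-\rho z_i\ge-2\zeta+\gamma\eta/2\ge\gamma\eta/4 ,$$
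and $L_i(m)=1$. This proves the claim.

Theorem 6.2, with $R=\lceil(M+2)/\zeta\rceil$, returns $m$ with $b^-\le m\le b^+$. Then $|\zeta m_i-\ln z_i|\le2\gamma$, so $|\exp(\zeta m_i)-z_i|\le8\gamma=\tau/2$. Take for $y_i$ a rational within $\tau/2$ of $\exp(\zeta m_i)$. ∎

### 6.2 The main theorem

**Theorem 6.4.** *There is a deterministic polynomial-time algorithm that, given a plain or barycentric flat theory, a finite set $\Gamma$ of quantitative equations and terms $s,t$, returns:*

1. *the number $D=D_\Gamma(s,t)$, which is rational;*
2. *a model on a finite-dimensional cube, with an assignment that satisfies $\Gamma$ and places $s$ and $t$ at distance $D$;*
3. *a derivation of $\Gamma\vdash s=_Dt$ in $\mathcal F$ that uses (Ind) twice.*

**Proof.** Compute $y$ by Lemma 6.3. Distinct fractions with denominators at most $K$ differ by at least $1/K^2$. So $d^*$ can be recovered from $y$ by continued fractions. The potentials in Theorem 5.3 are then found by linear programming, and they describe the model explicitly. In particular $D\ge d^*_{st}$.

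It remains to derive $\Gamma\vdash\hat u=_{d^*_{uv}}\hat v$ for all $(u,v)\in P$. Soundness will then give $D\le d^*_{st}$.

For each pair compute a basic flow $\varphi_{uv}$ that is optimal at $y$, and put $H(e)_{uv}=\operatorname{cost}_{\varphi_{uv}}(e)$. Then
$$H(y)=G(y)\le y-\eta/2 .$$
By monotonicity $H(d^*)\le H(y)\le y<d^*+1/K$ in every component. Lemma 6.1(3) therefore gives $H(d^*)=d^*$. Put $q=1-\eta/4$.

*First induction.* Let $r=2/\eta$, and apply (Ind) with $\varepsilon=y$ and $c=(r-1)y$. Since $\varepsilon+c=ry\ge1$, the initial premises follow from (1-bound) and (Max). By Lemma 5.2, the uniform premises exist provided that
$$H(y)\le y\qquad\text{and}\qquad H(ry)\le y+qc .$$
The first inequality is known. For the second, (1) gives $H(ry)\le rH(y)\le ry-1=y+c-1$. Also $(1-q)c\le1$, because $c\le2r$. We conclude $\Gamma\vdash\hat u=_{y_{uv}}\hat v$ for all pairs.

*Second induction.* Apply (Ind) with $\varepsilon=d^*$ and $c=y-d^*$. The initial premises have just been derived. By Lemma 5.2, the uniform premises exist provided that
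$$H(d^*)\le d^*\qquad\text{and}\qquad H(y)\le d^*+qc .$$
The first is known. The second holds because $H(y)\le d^*+c-\eta/2$ and $(1-q)c\le\eta/2$. We conclude $\Gamma\vdash\hat u=_{d^*_{uv}}\hat v$.

All numbers involved are short, so the derivation is built in polynomial time. ∎

**Corollary 6.5 (Finitary completeness).** *In a flat theory, with arbitrary real patterns and indices, a judgement with finitely many hypotheses is valid if and only if it is derivable in $\mathcal F$. In particular, every such judgement derivable in the infinitary calculus of [MPP21] has a finite proof.*

**Proof.** There are only finitely many basic flows and choices of tuples. So a constant $K$ satisfying items (2)–(4) of Lemma 6.1 exists for real data too. Take $y=z$ in Lemma 6.3, and repeat the two inductions. The last assertion follows from the soundness of the infinitary calculus. ∎

This proof does not use Theorem 6.2. Neither does the existence of short proofs for rational data, since any short rational $y$ close enough to $z$ will serve.

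**Corollary 6.6.** *Validity of judgements in flat theories is P-complete. Satisfiability of a finite conjunction of quantitative equations and negated quantitative equations is decidable in polynomial time.*

**Proof.** Give every symbol the pattern consisting of all unit tuples, and take all indices to be $0$. Every ordinary algebra with the discrete metric is then a model. So validity becomes the uniform word problem for finitely presented algebras, which is P-hard [Koz77].

For satisfiability, let $\Gamma$ be the positive conjuncts and include all the terms in $V$. The model of Theorem 5.3 maximizes all the distances at once, so it suffices to test the negated conjuncts there. ∎

### 6.3 Other axioms

Some restriction on axioms is necessary. Unary symbols with pattern $\{\langle1\rangle\}$ and axioms $\vdash u(x)=_0v(x)$ can present any finitely presented monoid, so validity is undecidable in general. Polynomial time is already lost, unless $\mathrm P=\mathrm{NP}$, for the usual combination of probability and nondeterminism [MV20].

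**Proposition 6.7.** *Add to the barycentric theory an operation $\oplus:2:\{\langle1,0\rangle,\langle0,1\rangle\}$, the semilattice equations, and $(x\oplus y)+_pz=_0(x+_pz)\oplus(y+_pz)$. Then validity is coNP-hard.*

**Proof.** Take a 3-CNF formula in $n$ variables, with three distinct variables in each clause. Introduce variables $\bot$ and $\top$, and one variable for each literal $\ell$. Let $\Gamma$ contain
$$\bot\oplus\top=_0\top,\qquad\ell\oplus\bar\ell=_0\top,\qquad\ell+_{1/2}\bar\ell=_0\bot+_{1/2}\top,$$
and $\ell\oplus\ell'\oplus\ell''=_0\top$ for each clause. If the formula is satisfiable, then $[0,1]$ with $\oplus=\max$ shows that $\Gamma\vdash\bot=_0\top$ is not valid.

Suppose it is unsatisfiable, and consider any model with an assignment satisfying $\Gamma$. Order the model by $\oplus$, and write $[a_0,\dots,a_n]$ for the uniform average. Averages distribute over $\oplus$, so they are monotone.

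Expanding $\top=[\top,\top,\dots,\top]$ by the equations $\ell\oplus\bar\ell=\top$ shows that $\top$ is the join of the elements $[\top,\ell_1,\dots,\ell_n]$, one for each truth assignment. Each truth assignment falsifies a clause. Expanding the first $\top$ by that clause gives a join of three averages, each containing a complementary pair of literals. Such a pair may be replaced by $\bot,\top$, and every literal is at most $\top$. Hence each of these averages is at most $[\bot,\top,\dots,\top]$, which is at most $\top$.

It follows that $\top=[\bot,\top,\dots,\top]$. Comparing with $\bot=[\bot,\dots,\bot]$ gives $d(\bot,\top)\le\frac n{n+1}d(\bot,\top)$, so $\bot=\top$. ∎

## 7 The metric coinduction principle

We now compare (Ind) with the two principles considered in [MPP21]. Let $t$ be contractive in $z$, and let $a<1$ be the largest weight of $z$ in its pattern. The approximation rule is
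$$\textbf{(Approx)}\qquad u=_\varepsilon t[u/z]\ \vdash\ u=_{\varepsilon/(1-a)}\mu z.t .$$
For the finitary form of metric coinduction, let $Q(z)$ be a finite set of quantitative equations, and let $z$ not be free in $\Gamma$:
$$\textbf{(MCoind)}\qquad\frac{\Gamma\vdash Q(u)\qquad\Gamma\cup Q(z)\vdash Q(t)}{\Gamma\vdash Q(\mu z.t)} .$$
Both are sound. Let $\mathcal F_A$ and $\mathcal F_M$ be the base calculus extended by (Approx) and by (MCoind) respectively. Neither is given (Canc) as an axiom.

In the presence of (Cont), the two principles are shown in [MPP21] to have the same strength. Without it they differ.

**Theorem 7.1.**

1. *Everything derivable in $\mathcal F_A$ is derivable in $\mathcal F_M$.*
2. *In the barycentric theory, $\mathcal F_M$ derives (Canc), whereas $\mathcal F_A$ does not derive*
$$x+_{1/2}z=_0y+_{1/2}z\ \vdash\ x=_0y .$$
3. *For unary symbols $a,b$ with pattern $\{\langle1/3\rangle\}$, the judgement*
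$$a(\mu x.b(x))=_0b(\mu x.a(x))\ \vdash\ \mu x.a(x)=_0\mu x.b(x)$$
*is derivable in $\mathcal F$ but not in $\mathcal F_M$.*

**Proof.** (1) Let $Q(z)$ be $u=_{\varepsilon/(1-a)}z$, with $z$ not free in $u$. Clearly $Q(u)$ is derivable. From $Q(z)$ and the hypothesis of (Approx) we get $u=_\varepsilon t[u/z]=_{a\varepsilon/(1-a)}t$, which gives $Q(t)$. Apply (MCoind).

For the two underivability claims we use a nonstandard semantics. On a set with an interpretation of the terms, read $=_0$ as equality, and read $=_\varepsilon$ as always true when $\varepsilon>0$. Suppose the interpretation respects substitution, (Fix) and the equations of the theory, and that no term depends on a variable of weight zero. Then the base calculus is sound for this reading. Indeed, whenever (Triang), (Max) or (Banach) concludes with index $0$, all the hypotheses that matter have index $0$.

(2) Let $Q$ be as in Lemma 4.1. By items (1) and (2) of that lemma, (MCoind) derives $Q(\mu z'.(z'+_{1/2}w))$ from the hypothesis of (Canc), for any $w$ and a fresh $z'$. By (Approx) and idempotence, this fixed point is provably equal to $w$. Item (3) of the lemma now gives (Canc).

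For the second assertion take a triangle with vertices $X,Y,Z$, and call the $Z$-coordinate of a point its *height*. Identify points of the same *positive* height. This is a congruence for the operations $+_p$, so the quotient satisfies the barycentric equations.

The pattern of any term, with or without $\mu$, is a single probability distribution on its variables. Interpret the term as that convex combination. The requirements above are then met.

To check (Approx) we need only consider $\varepsilon=0$. Put $v=\mu z.t$, so that $t[u/z]=u+_av$. If $u=u+_av$ with $a<1$, then $u$ and $v$ have the same height. If this height is positive, they are identified. If it is zero, both lie on the segment $XY$, where the equation forces $u=v$. So $\mathcal F_A$ is sound here. But $X+_{1/2}Z=Y+_{1/2}Z$ and $X\ne Y$.

(3) The judgement is valid by the calculation in Section 1, so $\mathcal F$ derives it. Now interpret the symbols on $[0,1]$ by $a(r)=r/2$ and $b(r)=(1+r)/2$. A term contractive in $z$ is either constant in $z$ or a nonempty composite of these maps applied to $z$. Interpret $\mu$ as its unique fixed point.

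All terms denote continuous maps. So, for fixed values of the other variables, the points satisfying $Q(z)$ in the nonstandard reading form a closed subset of $[0,1]$. A nonempty closed set preserved by a contraction contains its fixed point. Thus (MCoind) is sound here. But the two fixed points are $0$ and $1$, and $a(1)=b(0)$. ∎

The rule (Ind) can itself be seen as an instance of Kozen's principle, applied to the contraction $\lambda\mapsto q\lambda$ on *indices*. Theorem 7.1(3) shows that applying the principle to *terms* is not enough.

## 8 Stochastic games and the Bellman equation

A finite run of value iteration can be written as a set of hypotheses. Let $T$ and $T'$ have pattern $\{\langle\gamma\rangle\}$, and think of them as the true and the estimated Bellman operator. A tolerance axiom bounds the error of the estimate. Averaged, inexact updates are hypotheses $v_{k+1}=_{\varepsilon_k}v_k+_{p_k}T'(v_k)$. Theorem 6.4 then returns the best bound on the distance from $v_n$ to $\mu x.T(x)$ that these assumptions justify, with a proof and an example attaining it.

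Conversely, the solution of a Bellman equation is itself a best bound. Consider a turn-based game with states $1,\dots,n$, each owned by Max or Min. It has rewards $R^a(i)\in[0,1]$, transition probabilities $P^a(i)(j)$ and discount factor $\gamma<1$. Its value $v$ is the unique fixed point of the monotone contraction
$$B(e)_i=\operatorname*{opt}_a\Big[(1-\gamma)R^a(i)+\gamma\sum_jP^a(i)(j)\,e_j\Big],$$
where opt is max or min according to the owner of $i$. Put
$$\alpha^{i,a}=\big\langle(1-\gamma)R^a(i),\ \gamma P^a(i)(1),\ \dots,\ \gamma P^a(i)(n)\big\rangle .$$

Give each Max state $i$ one symbol, whose pattern consists of all the $\alpha^{i,a}$. Give each Min state $i$ one symbol for each action $a$, with pattern $\{\alpha^{i,a}\}$. For each symbol $f$ of state $i$, let $\Gamma$ contain
$$x_i=_0f(x_0,\dots,x_n),\qquad y_i=_0f(y_0,\dots,y_n).$$

**Theorem 8.1.** *$D_\Gamma(x_i,y_i)=v_i$ for every state $i$.*

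**Proof.** In any model satisfying $\Gamma$, the distances $e_i=d(x_i,y_i)$ satisfy $e\le B(e)$, because $d(x_0,y_0)\le1$. Iterating $B$ gives $e\le v$.

For the converse take the space $[0,1]$. Interpret a symbol of state $i$ with pattern $\theta$ as $\bar r\mapsto\min\{v_i,\theta(\bar r)\}$, which obeys $\theta$. Assign $0$ to every $x_j$, assign $1$ to $y_0$, and assign $v_j$ to the other $y_j$. The Bellman equation gives $\theta(1,v_1,\dots,v_n)\ge v_i$, so $\Gamma$ is satisfied. ∎

Simple stochastic games [Con92] reduce in polynomial time to these games [AM09]. So any proof of the time bound in Theorem 6.4 must also solve simple stochastic games in polynomial time, a problem that was open until [Ope26].

## 9 Conclusions and related work

For flat theories, the fixed-point logic of [MPP21] has the properties that make congruence closure useful: entailment is decidable in polynomial time, valid judgements have short proofs, and invalid ones have explicit counter-models. We have not treated the semilattice equations on their own, nor the reward axioms of [MPP21], which are not tolerance axioms. Their decision problems are left open.

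The closest work on finite proofs is that of Mio [Mio25], continued with Riba [MR26]. Mio shows that the barycentric theory needs no continuity rule, in a setting without fixed points and with hypotheses only between variables. Theorem 7.1(2) shows that something must be added once hypotheses may relate terms. Complete calculi for particular behavioural distances include [BBLM18] and [Róż24]; they use the continuity rule. The bisimilarity distance of Markov chains was computed in polynomial time in [CBW12].

Reducing entailment to the subterms of a judgement is the standard locality method of automated deduction [Sof05]. The closest precedent for Theorem 5.3 that we know is due to Bravo and Cominetti [BC18]. They bound the Krasnosel'skiĭ–Mann iteration by optimal transport, and prove tightness by extending a nonexpansive map to a cube. Our construction applies that idea to arbitrary hypotheses, patterns and nested fixed points. Systems of equations resembling $e=G(e)$ occur for recursive stochastic games with positive rewards [EWY08]. The collapse of a self-similar space when its contraction factors are too small, used in Theorem 7.1(3), was studied by Kameyama [Kam00]. The search procedure of Theorem 6.2 is entirely due to [Ope26].

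## References

[ACIT26] A. Asadi, K. Chatterjee, R. Ibsen-Jensen and P. Totzke. Approximating the values of concurrent stochastic games in polynomial time. arXiv:2612.28612, 2026.

[AM09] D. Andersson and P. B. Miltersen. The complexity of solving stochastic games on graphs. In *ISAAC*, 2009.

[BBLM18] G. Bacci, G. Bacci, K. G. Larsen and R. Mardare. A complete quantitative deduction system for the bisimilarity distance on Markov chains. *Logical Methods in Computer Science* 14(4), 2018.

[BC18] M. Bravo and R. Cominetti. Sharp convergence rates for averaged nonexpansive maps. *Israel Journal of Mathematics* 227, 2018.

[CBW12] D. Chen, F. van Breugel and J. Worrell. On the complexity of computing probabilistic bisimilarity. In *FoSSaCS*, 2012.

[CF13] V. Capraro and T. Fritz. On the axiomatization of convex subsets of Banach spaces. *Proceedings of the AMS* 141, 2013.

[Con92] A. Condon. The complexity of stochastic games. *Information and Computation* 96, 1992.

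[DST80] P. J. Downey, R. Sethi and R. E. Tarjan. Variations on the common subexpression problem. *Journal of the ACM* 27, 1980.

[EWY08] K. Etessami, D. Wojtczak and M. Yannakakis. Recursive stochastic games with positive rewards. In *ICALP*, 2008.

[Fea26] J. Fearnley. How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217, 2026.

[FP19] T. Fritz and P. Perrone. A probability monad as the colimit of spaces of finite samples. *Theory and Applications of Categories* 34, 2019.

[Kam00] A. Kameyama. Distances on topological self-similar sets and the kneading determinants. *Journal of Mathematics of Kyoto University* 40, 2000.

[Koz77] D. Kozen. Complexity of finitely presented algebras. In *STOC*, 1977.

[Koz07] D. Kozen. Coinductive proof principles for stochastic processes. *Logical Methods in Computer Science* 3(4:8), 2007.

[McS34] E. J. McShane. Extension of range of functions. *Bulletin of the AMS* 40, 1934.

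[Mio25] M. Mio. Compact quantitative theories of convex algebras. In *MFPS*, 2025. arXiv:2511.04201.

[MPP16] R. Mardare, P. Panangaden and G. Plotkin. Quantitative algebraic reasoning. In *LICS*, 2016.

[MPP21] R. Mardare, P. Panangaden and G. Plotkin. Fixed-points for quantitative equational logics. In *LICS*, 2021. arXiv:2106.15932.

[MR26] M. Mio and C. Riba. Compact quantitative equational theories as monad restrictions. arXiv:2610.13201, 2026.

[MV20] M. Mio and V. Vignudelli. Monads and quantitative equational theories for nondeterminism and probability. In *CONCUR*, 2020.

[Ope26] OpenAI. Strongly polynomial linear programming. Preprint, 2026.

[Róż24] W. Różowski. A complete quantitative axiomatisation of behavioural distance of regular expressions. In *ICALP*, 2024.

[Sch86] A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.

[Sof05] V. Sofronie-Stokkermans. Hierarchic reasoning in local theory extensions. In *CADE*, 2005.

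[Sto49] M. H. Stone. Postulates for the barycentric calculus. *Annali di Matematica Pura ed Applicata* 29, 1949.
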